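\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}
\usepackage{hyperref}

\newcommand{\II}{I\hspace{-0.1cm}I}
\newcommand{\III}{I\hspace{-0.1cm}I\hspace{-0.1cm}I}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\ML}{\mathcal{ML}(S)}
\newcommand{\MLp}{\mathcal{ML}_{\pi}(S)}
\newcommand{\QF}{\mathcal{QF}(S)}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAs}{Theorem A*}
\newtheorem*{thmC}{Theorem C}

\title[Prescribing a boundary metric and a bending lamination]{Prescribing a boundary metric and a bending lamination on convex hyperbolic 3-manifolds: a short proof}
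\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed oriented surface of genus at least two. Mesbah proved that $S\times[0,1]$ has a convex hyperbolic structure with any admissible first or third fundamental form on one boundary component and any admissible bending lamination $\mu$ on the other. We give a short proof by Brouwer degree, the degree being computed with the earthquake theorem. The lamination $\mu$ is never approximated. As a result, compactness is needed only for the laminations $t\mu$, $0\le t\le1$, where it is elementary.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $S$ is a closed connected oriented surface of genus at least two, $M=S\times(0,1)$ and $\overline M=S\times[0,1]$. We write $\T$ for Teichm\"uller space, $\ML$ for the space of measured laminations, and $\MLp$ for the set of those whose closed leaves all have weight less than $\pi$. Riemannian metrics are smooth.

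\subsection{Boundary data of convex hyperbolic manifolds}
A convex hyperbolic structure on $\overline M$ is an identification of $\overline M$ with a compact geodesically convex subset of a quasi-Fuchsian manifold $Q$. When the boundary is smooth and strictly convex, one can prescribe its induced metric or its third fundamental form, by work of Labourie \cite{Lab} and Schlenker \cite{Sch}. Chen and Schlenker \cite{CS} allow different kinds of smooth data on different components. The boundary of the convex core $C(Q)$ consists instead of two pleated surfaces $\partial^\pm C(Q)$. Bonahon and Otal \cite{BO} found which bending laminations occur, and Dular and Schlenker showed that a non-Fuchsian $Q$ is determined by these laminations \cite{DS1}, and also by the induced metrics \cite{DS2}.

\subsection{Main theorems}
We give a new proof of the following two theorems of Mesbah \cite{Mes}, in which one side is smooth and the other is pleated. We keep his lettering.

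\begin{thmA}
Suppose that $\mu\in\MLp$ and that $h$ is a Riemannian metric on $S$ with curvature everywhere greater than $-1$. Then $\overline M$ has a convex hyperbolic structure for which
\begin{itemize}
\item $S\times\{0\}$ is smoothly embedded, with induced metric isotopic to $h$;
\item $S\times\{1\}$ is a pleated surface with bending lamination $\mu$.
\end{itemize}
\end{thmA}

\begin{thmAs}
Suppose that $\mu\in\MLp$ and that $h^*$ is a Riemannian metric on $S$ with curvature everywhere less than $1$, whose contractible closed geodesics are all longer than $2\pi$. Then $\overline M$ has a convex hyperbolic structure for which
\begin{itemize}
\item $S\times\{0\}$ is smoothly embedded, with third fundamental form isotopic to $h^*$;
\item $S\times\{1\}$ is a pleated surface with bending lamination $\mu$.
\end{itemize}
\end{thmAs}

The two limiting cases treated in \cite{Mes}, first obtained by Lecuire \cite{Lec2}, follow in a few more lines.

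\begin{thmC}
Given $\mu\in\MLp$ and $h\in\T$, some quasi-Fuchsian manifold $Q$ has bending lamination $\mu$ on $\partial^+C(Q)$ and induced metric $h$ on $\partial^-C(Q)$. The same holds if $h$ is prescribed instead as the lower conformal structure at infinity.
\end{thmC}

\subsection{Relation to earlier proofs}
In \cite{Mes}, the lamination $\mu$ is approximated by multicurves, and these by third fundamental forms of constant curvature surfaces, which are realized using \cite{CS}. Passing to the limit requires the asymptotics of these surfaces, and a closing lemma for arbitrary convergent sequences of laminations. That lemma is the main part of the proof, and follows Lecuire and Schlenker \cite{LS}. Properness statements of the same generality underlie the related results of Baba and Ohshika \cite{BaO} and Dular \cite{Dul}.

We fix the lower datum, let the upper one run through a copy of $\T$, and solve the equation ``bending $=\mu$'' in this family by a degree argument. Three things become simpler.
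\begin{itemize}
\item The closing lemma is needed only for multiples of $\mu$. Their support is fixed, so one can cut along the closed leaves, and no other leaf enters their collars. No pleated annuli or limits of support planes are needed.
\item Every member of the family already has the right smooth boundary. We take no limit of smooth surfaces, and use neither \cite{CS} nor the convergence of third fundamental forms to laminations.
\item For Theorem A*, an integration by parts replaces the pointwise bound on the principal curvatures of the lower boundary.
\end{itemize}
Like \cite{Mes}, we rely on Schlenker's theorem for smooth boundaries. The properness theorem and the local uniqueness theorem of \cite{Mes} (Theorems B and D there) are neither used nor reproved.

Our closing lemma is closest to a theorem of Baba \cite[Theorem 5.1]{Bab}: bending along one fixed lamination with no leaf of weight $\pi$ modulo $2\pi$ is a proper map from $\T$ to the character variety. He too treats the closed leaves separately. We need uniformity in $t\mu$, and give a complete proof. The idea of controlling curves with little bending appears in \cite[Lemme A.1]{Lec1}. Earthquakes serve to identify $\T$ with $\ML$ in \cite{DS1}, and a degree argument prescribes bending laminations in anti-de Sitter geometry in \cite{BS}.

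\subsection*{Outline of the paper}
Sections 1 and 2 state the known results that we use. Section 3 proves the closing lemma, Section 4 contains the degree argument, and Section 5 proves the theorems.

\section{Preliminaries}

\subsection{Teichm\"uller space}
We give $\T\cong\R^{3|\chi(S)|}$ the Teichm\"uller distance $d_{\mathcal T}$. Bounded sets are relatively compact, and two points are joined by a unique geodesic, which depends continuously on them. A subset of $\T$ is bounded if the length $\ell_m(\gamma)$ of each closed curve $\gamma$ is bounded on it.

\subsection{Measured laminations and earthquakes}
The support of $\mu\in\ML$ is a finite disjoint union of minimal laminations, it has finitely many complementary regions, and only closed leaves carry atoms \cite[Chapter 8]{Thu1}. The intersection number $i(\gamma,\mu)$ is the least transverse measure of a loop freely homotopic to $\gamma$, and the closed geodesic attains it. The length $\ell_m(\mu)$ is the total mass of the product of the transverse measure with arc length along the leaves. Since the space of projective measured laminations is a sphere, we may identify $\ML$ with $\R^{3|\chi(S)|}$ by a homeomorphism commuting with multiplication by nonnegative scalars. Sums and differences of laminations refer to this identification.

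By Thurston's earthquake theorem \cite{Ker}, for $m,m'\in\T$ there is a unique $e(m,m')\in\ML$ whose left earthquake takes $m$ to $m'$. The map $e$ is continuous and vanishes exactly on the diagonal, and each $e(m,\cdot):\T\to\ML$ is a homeomorphism. An earthquake preserves the length of its own lamination:
\begin{equation}\label{eq:quake}
\ell_m(e(m,m'))=\ell_{m'}(e(m,m')).
\end{equation}

\subsection{Hyperbolic geometry}
At distance $\tau$ from a closed convex subset of $\HH^3$, the nearest point retraction onto it multiplies lengths by at most $1/\cosh\tau$. The signed distance $s$ to a plane satisfies
\begin{equation}\label{eq:hess}
\Hess s=\tanh(s)\,(g_{\HH^3}-ds^2).
\end{equation}
We also use the following form of Serre's lemma on trees, valid in any Gromov hyperbolic geodesic space.

\begin{lemma}[{\cite[Proposition 5.6]{BF}}]\label{serre}
There is a constant $C_0$ with the following property. If $F$ is a finite set of isometries of $\HH^2$ and all elements of $F\cup F^2$ have translation length at most $L$, then some point is moved at most $L+C_0$ by every element of $F$.
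\end{lemma}

\subsection{Third fundamental form}
On a smooth strictly convex surface with outward unit normal $\nu$ and induced metric $I$, the shape operator $B=\nabla\nu$ is positive definite. We put $H=\tr B$, $\II=I(B\cdot,\cdot)$ and $\III=I(B\cdot,B\cdot)$. The curvature of $I$ is $K=\det B-1$, and that of $\III$ is $K/(K+1)$. Their area forms are $da$ and $da^*=\det B\,da$.

\section{Quasi-Fuchsian manifolds}

\subsection{Convex core}
Let $\QF$ be the space of marked quasi-Fuchsian structures on $M$. For $Q\in\QF$, let $c^\pm(Q)\in\T$ be the conformal structures at infinity, $m^\pm(Q)\in\T$ the induced metrics on $\partial^\pm C(Q)$, and $b^\pm(Q)\in\ML$ the bending laminations. The lift of $\partial^\pm C(Q)$ to $\HH^3$ is the image of an equivariant $1$-Lipschitz map, obtained by bending the plane $(\tilde S,m^\pm)$ along $b^\pm$ \cite{EM}. If $Q$ is Fuchsian, then $m^+=m^-$ and $b^\pm=0$. Otherwise the surfaces $\partial^\pm C(Q)$ are disjoint and $b^\pm\neq0$.

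\begin{theorem}\label{classical}
\leavevmode
\begin{enumerate}
\item \textup{(Bers \cite{Ber})} The map $(c^+,c^-):\QF\to\T\times\T$ is a homeomorphism.
\item \textup{(Sullivan, Epstein--Marden \cite{EM})} The distances $d_{\mathcal T}(c^\pm,m^\pm)$ are bounded on $\QF$.
\item \textup{(Keen--Series \cite{KS})} The maps $m^\pm$ and $b^\pm$ are continuous.
\item \textup{(Bridgeman \cite{Bri})} The lengths $\ell_{m^\pm}(b^\pm)$ are bounded on $\QF$.
\end{enumerate}
\end{theorem}

\subsection{Smooth convex boundaries}
A hyperbolic metric on $\overline M$ with smooth strictly convex boundary extends to a unique $Q\in\QF$, which depends continuously on it through the holonomy. The core $C(Q)$ lies in the interior of $\overline M$.

\begin{theorem}[{Schlenker \cite[Theorems 0.1, 0.2 and Section 9]{Sch}}]\label{schlenker}
Consider the space of hyperbolic metrics on $\overline M$ with smooth strictly convex boundary. The induced metric defines a homeomorphism from this space to the space of metrics on $\partial\overline M$ with curvature greater than $-1$. The third fundamental form defines a homeomorphism from it to the space of metrics on $\partial\overline M$ with curvature less than $1$ whose contractible closed geodesics are longer than $2\pi$. All metrics are taken up to isotopy.
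\end{theorem}

We will only need constant curvature surfaces for one value of the curvature.

\begin{proposition}[{\cite[Proposition 3.11]{BDMS}}]\label{ksurface}
There is a constant $L$ such that, whenever the upper boundary $\Sigma^+$ of such a structure has constant curvature $-1/2$, the nearest point retraction from the upper boundary at infinity of $Q$, with its Poincar\'e metric, to $(\Sigma^+,I)$ is $L$-bilipschitz.
\end{proposition}

This retraction is conformal for the metric $I((\Id+B)\cdot,(\Id+B)\cdot)$. The principal curvatures $k_1\ge k_2$ of $\Sigma^+$, whose product is $1/2$, therefore satisfy $1+k_1\le L^2(1+k_2)\le2L^2$. So $k_1/k_2$ is bounded, and by Theorem \ref{classical}(2) the conformal classes of $I$ and $\III$ on $\Sigma^+$ satisfy
\begin{equation}\label{eq:top}
d_{\mathcal T}([I],m^+(Q))\le C_1,\qquad d_{\mathcal T}([\III],m^+(Q))\le C_1,
\end{equation}
with $C_1$ independent of $Q$.

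\section{Closing lemma}

This section proves the following statement.

\begin{lemma}[Closing lemma]\label{closing}
Let $\mu\in\MLp$, and let $(Q_n)$ be a sequence in $\QF$ such that $m^-(Q_n)$ is bounded and $b^+(Q_n)=t_n\mu$ with $t_n\in[0,1]$. Then $m^+(Q_n)$ is bounded.
\end{lemma}

\subsection{Arcs and loops with little bending}
The first ingredient is a variant of the arm lemma of Cauchy and Schur.

\begin{lemma}\label{arm}
Let $f:\HH^2\to\HH^3$ be obtained by bending along a measured lamination. If the leaves crossing the open segment $(x,y)$ have measure at most $\theta<\pi$, then
\[
d(f(x),f(y))\ge\cos(\theta/2)\,d(x,y).
\]
\end{lemma}

\begin{proof}
Bending is a limit of bendings along finite laminations \cite[Chapter 3]{EM}, and at each leaf the image of a geodesic turns by at most the weight of that leaf. So it suffices to treat a unit speed broken geodesic whose exterior angles add up to at most $\theta$.

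Let $p$ be a corner at which the accumulated angle reaches half of its total. Choose a unit vector $v$ at $p$, between the incoming and outgoing directions, so that the two halves of the path issuing from $p$ each turn by at most $\theta/2$, counting from the initial directions $v$ and $-v$ respectively. Let $s$ be the signed distance to the plane through $p$ with normal $v$.

Follow the forward half. As long as $s\ge0$, equation \eqref{eq:hess} gives $s''\ge0$ on each edge, so the angle $\arccos s'$ between the path and $\nabla s$ does not increase there. At a corner it increases by at most the exterior angle. Hence it stays at most $\theta/2<\pi/2$, so $s$ keeps increasing, with $s'\ge\cos(\theta/2)$. The same holds for $-s$ on the backward half. Since $s$ is $1$-Lipschitz, the lemma follows.
\end{proof}

Realize $\mu$ in an auxiliary hyperbolic metric. By a \emph{region} we mean a component $V$ of the complement in $\tilde S$ of the lifts of the closed leaves. If there are no closed leaves, then $V=\tilde S$. The stabilizer $G_V\subset\pi_1S$ is the fundamental group of a compact surface of negative Euler characteristic, so it is finitely generated and not solvable.

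\begin{lemma}\label{generators}
The group $G_V$ has a finite generating set $F$ such that $i(\gamma,\mu)\le1$ for all $\gamma\in F\cup F^2$.
\end{lemma}

\begin{proof}
For $x,y\in V$, let $D(x,y)$ be the measure of the set of leaves crossing $[x,y]$. Since $V$ is convex and contains no atom, $D$ is a continuous $G_V$-invariant pseudo-distance. Fix $p\in V$ off the lamination. The function $x\mapsto\inf_{\gamma\in G_V}D(x,\gamma p)$ descends to a continuous function on the connected surface $V/G_V\subset S$. It is constant on each complementary region of $\mu$ and on each leaf, hence on each minimal sublamination. So it takes finitely many values, and therefore vanishes identically.

The translates of the open set $U=\{x\in V: D(x,p)<1/4\}$ thus cover $V$. As $V$ is connected, $G_V$ is generated by the elements $\gamma$ with $\gamma U\cap U\ne\emptyset$, and hence by a finite set $F$ of them. These satisfy $D(p,\gamma p)<1/2$. For $\gamma\in F\cup F^2$ we get $i(\gamma,\mu)\le D(p,\gamma p)<1$.
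\end{proof}

\subsection{Proof of the closing lemma}
Let $d_n$ be the distance of $m_n=m^+(Q_n)$ on $\tilde S$, let $\rho_n$ be the holonomy of $Q_n$, and let $f_n:(\tilde S,d_n)\to\HH^3$ be the upper bending map. The lower bending maps are $1$-Lipschitz and $m^-(Q_n)$ is bounded. So after conjugation each sequence $\rho_n(\gamma)$ is bounded in $\mathrm{PSL}_2(\mathbb C)$. Every subsequential limit of $(\rho_n)$ is faithful, by the theorem of Chuckrow and J{\o}rgensen \cite{Jor}.

Call a sequence $(x_n)$ in $\tilde S$ \emph{adapted} to a region $V$ if $d_n(x_n,\gamma x_n)$ is bounded for each $\gamma\in G_V$.

\smallskip
\emph{Step 1: every region has an adapted sequence.}
Let $\gamma\neq1$ satisfy $i(\gamma,\mu)\le1$. Put $\ell=\ell_{m_n}(\gamma)$, let $x$ lie on the $d_n$-axis of $\gamma$, and put $o=f_n(x)$ and $A=\rho_n(\gamma)$. Then $d(o,Ao)\le\ell$, while Lemma \ref{arm} with $\theta=2$ gives $d(o,A^2o)\ge2\ell\cos1$. In coordinates where $\mathrm{SU}(2)$ fixes $o$, any $Z\in\mathrm{SL}_2(\mathbb C)$ has operator norm $e^{d(o,Zo)/2}$. So the identity $A^2=(\tr A)A-\Id$ yields
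\[
e^{\ell\cos1}\le|\tr\rho_n(\gamma)|\,e^{\ell/2}+1.
\]
Since $\cos1>1/2$, the lengths $\ell_{m_n}(\gamma)$ are bounded. Now apply Lemma \ref{serre} to the generators given by Lemma \ref{generators}.

\smallskip
\emph{Step 2: if $(x_n)$ is adapted to $V$, then $f_n(x_n)$ is bounded in $\HH^3$.}
Otherwise, along a subsequence, $f_n(x_n)\to\xi\in\partial_\infty\HH^3$ and $\rho_n\to\rho$. For $\gamma\in G_V$ the isometry $\rho_n(\gamma)$ moves $f_n(x_n)$ a bounded distance, so $\rho(\gamma)$ fixes $\xi$. Then $\rho(G_V)$ is solvable, which is impossible because $\rho$ is faithful.

\smallskip
\emph{Step 3: if $(x_n)$ and $(x_n')$ are adapted to adjacent regions $V$ and $V'$, then $d_n(x_n,x'_n)$ is bounded.}
The two regions meet along a lift of a closed leaf, of weight $\theta<\pi$. Let $\alpha\in G_V\cap G_{V'}$ generate its stabilizer, and define $w_n>0$ by $\sinh w_n\,\sinh(\ell_{m_n}(\alpha)/2)=1$. Let $U_n$ be the open $w_n$-neighbourhood of the $d_n$-axis of $\alpha$, that is, the lifted standard collar. A complete simple geodesic which enters this collar either meets its core or spirals onto it, and no other leaf of $\mu$ does so. Thus, with $\mu$ realized in $m_n$, the axis is the only leaf meeting the convex set $U_n$.

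If $x_n$ is at distance $r_n$ from the axis, then
\[
\sinh\frac{d_n(x_n,\alpha x_n)}2=\cosh r_n\,\sinh\frac{\ell_{m_n}(\alpha)}2=\frac{\cosh r_n}{\sinh w_n}\ge e^{r_n-w_n}.
\]
So $x_n$ is at bounded distance from some $y_n\in U_n$. Likewise $x'_n$ is at bounded distance from some $y'_n\in U_n$. By Step 2, $f_n(y_n)$ and $f_n(y'_n)$ are bounded. The segment $[y_n,y'_n]$ has bending at most $\theta$, so its length is bounded by Lemma \ref{arm}. This proves Step 3.

\smallskip
Any two regions are joined by a finite chain of adjacent ones. By Steps 1 and 3, sequences adapted to any two distinct regions therefore stay a bounded distance apart. Fix $(x_n)$ adapted to $V$. If $\gamma\notin G_V$, then $(\gamma x_n)$ is adapted to $\gamma V\neq V$. Hence $d_n(x_n,\gamma x_n)$, and with it $\ell_{m_n}(\gamma)$, is bounded for every $\gamma\in\pi_1S$. \qed

\section{Realizing the bending lamination}

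\begin{proposition}\label{degree}
Let $q:\T\to\QF$ be a continuous map such that, as $X$ ranges over $\T$,
\begin{itemize}
\item[(i)] $d_{\mathcal T}(X,m^+(q(X)))$ is bounded;
\item[(ii)] $m^-(q(X))$ is bounded.
\end{itemize}
Then every $\mu\in\MLp$ equals $b^+(q(X))$ for some $X$.
\end{proposition}

The proof compares \eqref{eq:quake} with the following well-known inequality.

\begin{lemma}\label{shorter}
If $Q$ is not Fuchsian, then $\ell_{m^+}(b^+)<\ell_{m^-}(b^+)$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be the distance between $\partial^+C(Q)$ and $\partial^-C(Q)$. A lifted leaf $\lambda$ of $b^+$ is a geodesic of $\HH^3$. The corresponding leaf for $m^-$ is a curve in the lift of $\partial^-C(Q)$ with the same ideal endpoints. Orthogonal projection maps this curve onto $\lambda$ and multiplies lengths by at most $1/\cosh\delta$. These projections are equivariant, so integration against the transverse measure gives $\ell_{m^+}(b^+)\le\ell_{m^-}(b^+)/\cosh\delta$.
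\end{proof}

\begin{proof}[Proof of Proposition \ref{degree}]
Regard $b^+$ and $m^\pm$ as functions of $X$, and fix $Y\in\T$. Consider the four continuous maps
\[
b^+-\mu,\qquad b^+,\qquad -e(m^-,m^+),\qquad -e(Y,\cdot)
\]
from $\T$ to $\ML=\R^{3|\chi(S)|}$. We join each to the next by a homotopy, with parameter $t\in[0,1]$, whose zeros lie in a bounded subset of $\T$.

The first homotopy is $b^+-(1-t)\mu$. On its zeros $m^+$ is bounded, by (ii) and Lemma \ref{closing}. So $X$ is bounded, by (i).

The second is $(1-t)b^+-t\,e(m^-,m^+)$. If $q(X)$ is not Fuchsian, Lemma \ref{shorter} shows that $b^+$ and $e(m^-,m^+)$ are both nonzero. Together with \eqref{eq:quake}, it also shows that neither is a positive multiple of the other. So at a zero $q(X)$ is Fuchsian. Then $m^+=m^-$, and $X$ is bounded by (i) and (ii).

The third is $-e(m^-_t,m^+_t)$, where $m^-_t$ runs from $m^-$ to $Y$ and $m^+_t$ runs from $m^+$ to $X$, along Teichm\"uller geodesics at constant speed. At a zero we have $m_t^-=m_t^+$. So $d_{\mathcal T}(X,Y)\le d_{\mathcal T}(X,m^+)+d_{\mathcal T}(m^-,Y)$, which is bounded.

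On a large ball in $\T\cong\R^{3|\chi(S)|}$, the four maps therefore have the same Brouwer degree over $0$. The last one is a homeomorphism, so this degree is $\pm1$. Hence $b^+-\mu$ has a zero.
\end{proof}

\section{The proof of Theorems A, A* and C}

\subsection{Bounding the lower boundary of the core}
The next lemma provides hypothesis (ii).

\begin{lemma}\label{lower}
Consider hyperbolic metrics on $\overline M$ with smooth strictly convex boundary. Let $Q$ be the quasi-Fuchsian extension and $\Sigma=S\times\{0\}$.
\begin{enumerate}
\item If $\Sigma$ has induced metric $h$, then $\ell_{m^-(Q)}(\gamma)\le\ell_h(\gamma)$ for every closed curve $\gamma$, where $\ell_h$ is the least length in the free homotopy class.
\item If $\Sigma$ has third fundamental form $h^*$, then $m^-(Q)$ lies in a bounded set depending only on $h^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the distance to $C(Q)$ and $r$ the nearest point retraction, both on the lower component of $Q\setminus C(Q)$. Part (1) holds because $r$ is $1$-Lipschitz. For (2), we first show that
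\begin{equation}\label{eq:mean}
\int_\Sigma He^{-\tau}\,da\le C_2+2\area(h^*),
\end{equation}
where $C_2$ depends only on $S$.

\smallskip
\emph{The part $\tau\le1$.} The level surface $\{\tau=t\}$ has area $2\pi|\chi(S)|\cosh^2t+\ell_{m^-}(b^-)\sinh t\cosh t$. By Theorem \ref{classical}(4), the volume of $\{0<\tau\le2\}$ is thus at most a constant, which we call $C_2/2$. By convexity, the outward normal flow embeds $(\Sigma\cap\{\tau\le1\})\times[0,1]$ in this set. Its Jacobian at time $t$ is $\det(\cosh t\,\Id+\sinh t\,B)\ge tH$. Hence $\int_{\Sigma\cap\{\tau\le1\}}H\,da\le C_2$.

\smallskip
\emph{The part $\tau\ge1$.} We use the integration by parts behind the classical Minkowski formulas. The operator $P=H\Id-B$ is positive definite and satisfies $\tr P=H$ and $\tr(PB)=2\det B$. It is divergence free by the Codazzi equation. Let $\psi(t)=t+e^{-t}$ and $u=\psi(\tau)|_\Sigma$. The function $u$ is $C^{1,1}$, because $\nabla\tau(x)$ is the unit vector pointing away from $r(x)$ and $r$ is Lipschitz.

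Let $x\in\Sigma$ be a point where $u$ is twice differentiable, and lift to $\HH^3$. The plane through $r(x)$ orthogonal to $[r(x),x]$ supports the convex hull. Its signed distance function $s$, chosen positive at $x$, satisfies $s\le\tau$ with equality at $x$. So at $x$,
\[
\Hess_\Sigma u\ \ge\ \Hess_\Sigma\psi(s)\ =\ \Hess\psi(s)|_{T\Sigma}-\partial_\nu\psi(s)\,\II\ \ge\ \Hess\psi(s)|_{T\Sigma}-\II,
\]
since $0\le\psi'\le1$ on $[0,\infty)$. By \eqref{eq:hess}, the eigenvalues of $\Hess\psi(s)$ at $x$ are $e^{-\tau}$ and $(1-e^{-\tau})\tanh\tau$. They are positive, and at least $e^{-\tau}$ when $\tau\ge1$. Taking the trace against $P$, we obtain almost everywhere
\[
\dv(P\nabla u)\ \ge\ He^{-\tau}\,\mathbf 1_{\{\tau\ge1\}}-2\det B.
\]
The left side has integral zero, and $\int_\Sigma\det B\,da=\area(h^*)$. This proves \eqref{eq:mean}.

\smallskip
We have $\|B^{-1}\|\le H/\det B$ and $1/\cosh\tau\le2e^{-\tau}$. So the map $r:(\Sigma,h^*)\to\partial^-C(Q)$ multiplies lengths by at most
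\[
\phi=2He^{-\tau}/\det B,
\]
and \eqref{eq:mean} bounds $\int_\Sigma\phi\,da^*$ in terms of $h^*$. Given a closed curve $\gamma$, fix an immersed compact annulus in $(S,h^*)$ foliated by loops $\gamma_t$, $t\in[0,1]$, homotopic to $\gamma$. Then
\[
\ell_{m^-(Q)}(\gamma)\le\int_0^1\Big(\int_{\gamma_t}\phi\,ds_{h^*}\Big)dt\le C\int_\Sigma\phi\,da^*,
\]
where $C$ depends only on $h^*$ and the annulus. So every length is bounded independently of $Q$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems A and A*]
View $X\in\T$ as a hyperbolic metric. Theorem \ref{schlenker} gives a hyperbolic structure $N_X$ on $\overline M$ with smooth strictly convex boundary and the following data:
\begin{itemize}
\item for Theorem A, induced metrics $h$ on $S\times\{0\}$ and $2X$ on $S\times\{1\}$;
\item for Theorem A*, third fundamental forms $h^*$ on $S\times\{0\}$ and $X$ on $S\times\{1\}$.
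\end{itemize}
Its quasi-Fuchsian extension $q(X)$ depends continuously on $X$. In both cases the induced metric on the upper boundary has curvature $-1/2$, so \eqref{eq:top} gives hypothesis (i) of Proposition \ref{degree}. Lemma \ref{lower} gives hypothesis (ii). Hence $b^+(Q)=\mu$ for some $Q=q(X)$.

Remove from $N_X$ the part lying strictly above $\partial^+C(Q)$. What remains is bounded by the lower boundary of $N_X$ and by $\partial^+C(Q)$. These surfaces are disjoint and isotopic to $S\times\{1/2\}$, so they bound a copy of $\overline M$. Its lift to $\HH^3$ is closed and connected. It agrees locally with the lift of $N_X$, or with the lift of $C(Q)$, or (if $Q$ is Fuchsian) with a half-space. So it is locally convex, hence convex. It has the required data on both sides.
\end{proof}

\begin{proof}[Proof of Theorem C]
For the conformal structure, define $q(X)$ by $c^+=X$ and $c^-=h$. Proposition \ref{degree} applies, by Theorem \ref{classical}(1) and (2).

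For the induced metric, apply the preceding proof to $(1+1/n)^2h$, which has curvature greater than $-1$. By Lemma \ref{lower}(1), we obtain $Q_n$ with $b^+(Q_n)=\mu$ and $\ell_{m^-(Q_n)}\le(1+1/n)\ell_h$. By Lemma \ref{closing} and Theorem \ref{classical}(1)--(3), a subsequence converges to some $Q\in\QF$ with $b^+(Q)=\mu$ and $\ell_{m^-(Q)}\le\ell_h$. Two points of $\T$ coincide if the marked length spectrum of one dominates that of the other \cite[Theorem 3.1]{Thu2}. So $m^-(Q)=h$.
\end{proof}

\end{document}
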